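\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}
\usepackage{hyperref}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\sw}{sw}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
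\numberwithin{equation}{section}

\begin{document}
\title{The fundamental group with modulus in mixed characteristic:
one hypersurface for all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a strictly semi-stable projective scheme of relative dimension at least three over a discrete valuation ring of mixed characteristic. We prove that every transversal hypersurface section of degree greater than $2g+s$ induces an isomorphism of the abelian fundamental groups with modulus, for all moduli at once. Here $g$ is the sectional genus of the generic fiber and $s$ is the degree of its boundary. This follows from a sharp numerical criterion, and a similar bound holds without semi-stability. A general section needs no condition on its degree, and for a very general section the isomorphism holds for the full non-abelian fundamental groups with modulus.
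\end{abstract}

\section*{Introduction}

By a theorem of Grothendieck \cite{SGA2}, a smooth projective variety of dimension at least three has the same \'etale fundamental group as its smooth hypersurface sections. For open varieties in positive characteristic, such a statement requires a bound on the ramification at the boundary. Esnault--Kindler \cite{EK16} treated tame ramification. Kerz--Saito \cite{KS14} treated abelian covers with wild ramification bounded by a divisor $D$, and expressed the expectation of a non-abelian analogue. The preservation of monodromy groups under bounded ramification in positive characteristic has since been studied by Esnault--Srinivas \cite{ES} and Hu--Teyssier \cite{HT}.

Ooe \cite{Ooe} carried the theorem of Kerz--Saito over to mixed characteristic. Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$. Let $X\subset\bfP^N_{\calO_K}$ be regular, flat and projective, with $X_K$ geometrically connected of dimension $n\ge2$. Let $C=\sum C_j$ be a simple normal crossing divisor whose support contains $X_k$, and put $U=X-C$. Let $Y$ be a regular hypersurface section of degree $d$ meeting $C$ transversally. For an effective divisor $D$ supported in $C$, write $E=D|_Y$.

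\begin{thm}[{\cite[Theorem 2.3]{Ooe}}]
If $X$ is strictly semi-stable, $D$ has support $C$, and $Y$ is sufficiently ample for $(X,D)$, then $\pi_1^{\ab}(Y,E)\to\pi_1^{\ab}(X,D)$ is bijective for $n\ge3$ and surjective for $n=2$.
\end{thm}

Sufficient ampleness is a list of cohomological vanishing conditions on the components of $X_k$, and the list depends on $D$ and on the absolute ramification index of $K$. It holds for large $d$, but the resulting bound is not explicit and depends on $D$, on $K$ and on the model $X$. We remove these dependences. Let $g$ be the genus of a smooth linear curve section of $X_K$, and let $s$ be the degree of $C_K$.

\begin{thm}[Theorem \ref{main}]\label{A}
Assume one of the following conditions.
\begin{enumerate}
\item[\textup{(1)}] $X$ is strictly semi-stable and $d>2g+s$.
\item[\textup{(2)}] $d>6\max(2g+s,2)$.
\item[\textup{(3)}] $X$ is smooth over $\calO_K$ and $pd\deg X_K>2g-2$.
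\end{enumerate}
Then, for every $D$, the map $\pi_1^{\ab}(Y,E)\to\pi_1^{\ab}(X,D)$ is bijective for $n\ge3$ and surjective for $n=2$.
\end{thm}

In (2) the multiplicities of $X_k$ are arbitrary. Case (1) comes from a sharp criterion. To each component $C_j$ of the geometric closed fiber we attach an integer $\beta_j\le 2g+s$, and we show that no conductor along $C_j$ drops on $Y$ if
\[
\deg(Y\cap C_j)\ge\beta_j,\qquad\text{with strict inequality when }p\mid\beta_j
\]
(Theorem \ref{sharp}). For every $n\ge2$ and every $d\ge2$ prime to $p$, there is an example with $\deg(Y\cap C_j)=d=\beta_j-1$ in which a conductor drops (Proposition \ref{ex1}). Hence no absolute bound on $d$ suffices, and the bound $2g+s$ is optimal up to a factor depending only on $n$.

The exceptional hypersurfaces are rare, even for non-abelian covers. Let $\pi_1(X,D)$ be the quotient of $\pi_1(U)$ classifying the covers whose Abbes--Saito conductors are bounded by $D$. Here $D$ may have rational coefficients.

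\begin{thm}[Theorem \ref{general}]\label{B}
Assume only that $X$ is normal, flat and projective with reduced closed fiber, that $X_K$ is geometrically connected of dimension $n\ge3$, and that $U\subset X_K$ is a smooth dense open subset. Fix any $d\ge1$.
\begin{enumerate}
\item[\textup{(1)}] If $Y_k$ is general, then $\pi_1^{\ab}(Y,E)\to\pi_1^{\ab}(X,D)$ is bijective for every $D$.
\item[\textup{(2)}] If $Y_k$ is very general, then $\pi_1(Y,E)\to\pi_1(X,D)$ is bijective for every $D$.
\end{enumerate}
\end{thm}

A reduced closed fiber can always be obtained after a finite extension of $K$ \cite{BLR}. One would like to combine Theorems \ref{A} and \ref{B} (2) into a non-abelian statement for all $D$ and every transversal $Y$ of large degree. That statement is false (Proposition \ref{ex2}). Theorem \ref{B} (2) produces hypersurfaces when $k$ is uncountable. We do not know whether a hypersurface with the same property exists when $k$ is finite.

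As in \cite{KS14} and \cite{Ooe}, we detect a drop of conductor by Kato's refined Swan conductor. Instead of vanishing theorems, we count its zeros and poles on an arithmetic curve, using all components of the closed fiber together. The modulus disappears from the count because a vertical divisor has degree zero on the closed fiber. Counts of this kind are familiar from Hurwitz trees (see \cite{BW}). We then use the bound for the degree of a smooth solution of a Pfaff equation, due to Brunella--Mendes \cite{BM} and, in positive characteristic, to Esteves--Kleiman \cite{EsKl}. Theorem \ref{B} rests on the finite generation of $\pi_1(U_{\overline K})$ and on Saito's characteristic form \cite{Sa23}. Generic curves over transcendental extensions also appear in \cite{ES}.

Section 1.1 collects the local results we use, and Section 1.2 contains the count on curves. We prove Theorem \ref{A} in Section 2 and Theorem \ref{B} in Section 3. The two examples are in Section 4.

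\tableofcontents

\section{Ramification theory}
\subsection{Local theory}

Let $M$ be a complete discrete valuation field of characteristic $0$ with uniformizer $\pi$, maximal ideal $\frakm$ and residue field $F$. Let $(G_M^r)_{r\in\Q_{>0}}$ be the non-logarithmic ramification filtration of its absolute Galois group. In a finite quotient it is left continuous with rational jumps, and for perfect $F$ it is the classical upper numbering shifted by one \cite[Proposition 3.7, Theorem 3.8]{AS02}.

The \emph{conductor} $c(W)$ of a finite \'etale $M$-scheme $W$ is the largest $r$ for which $G^r_M$ acts non-trivially on $W(\overline M)$, and is $0$ if there is none. Thus $c(W)=0$ means unramified, and $c(W)\le1$ means tame. The conductor of a character $\chi\in\rmH^1(M,\Q/\Z)$ is its total dimension $\dt(\chi)$.

Assume now that $F$ has characteristic $p$. Let $e$ be the valuation of $p$, and put $e'=ep/(p-1)$. Kato \cite{Ka89} defined the Swan conductor $\sw(\chi)$, which vanishes exactly for tame characters. For $r\ge1$ he also defined a homomorphism
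\[
\rsw_r\colon\{\chi\mid\sw(\chi)\le r\}\lra\frakm^{-r}/\frakm^{1-r}\otimes_F\Omega^1_F(\log)
\]
with kernel $\{\chi\mid\sw(\chi)<r\}$. It is compatible with extensions of ramification index one. For $r=\sw(\chi)>0$ we write
\begin{equation}\label{rsw}
\rsw(\chi)=\rsw_r(\chi)=\pi^{-r}(\alpha+a\,\rmd\log\pi),\qquad\alpha\in\Omega^1_F,\ a\in F.
\end{equation}
The \emph{leading term} of $\chi$ is the residue $\pi^{-r}a$ if $a\neq0$, and is $\pi^{-r}\alpha$ if $a=0$. It does not depend on $\pi$. The following facts are known.

\begin{prop}\label{abelian}
In \textup{(1)} and \textup{(2)}, let $\chi$ be as in \eqref{rsw}.
\begin{enumerate}
\item[\textup{(1)}] \textup{(\cite{KS19}, \cite[Section 4]{O25})} We have $\dt(\chi)=r+1$ if $a\ne0$, and $\dt(\chi)=r$ if $a=0$.
\item[\textup{(2)}] \textup{(\cite[Lemmas 2.17, 2.19]{BN23})} The form $\alpha$ is closed. If $r>e'$, then $\sw(p\chi)=r-e$, and the pair attached to $p\chi$ is $(\alpha,a)$ multiplied by the residue class of $p/\pi^e$.
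\item[\textup{(3)}] \textup{(\cite[Sections 4, 5]{Ka89})} Assume $\zeta_p\in M$, and let $y\in\frakm^i$ with $0<i\le e'$. The Kummer character defined by $(1+y)^{1/p}$ has Swan conductor at most $e'-i$. If $y$ has valuation $i$ and $p\nmid i$, then equality holds, and the refined Swan conductor is $(\zeta_p-1)^{-p}\,y\,\rmd\log y$ up to a sign fixed by the conventions.
\end{enumerate}
\end{prop}

For non-abelian covers we use the space $T_M=\rmH_1(L_{\overline F/\calO_M})$. It fits into a functorial exact sequence \cite[Proposition 1.1.3]{Sa23}
\begin{equation}\label{cot}
0\lra\frakm/\frakm^2\otimes_F\overline F\lra T_M\lra\Omega^1_F\otimes_F\overline F\lra0.
\end{equation}
We write $[\pi]\in T_M$ for the image of $\pi$. An extension $M'/M$ of discrete valuation fields is \emph{tangentially dominant} if $\Sym T_M\to\Sym T_{M'}$ is injective. Put $\Gr^rG_M=G_M^r/G_M^{r+}$.

\begin{prop}[{Saito \cite{Sa23}, \cite[Section 2]{Sa20}}]\label{saito}
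Let $r>1$ be rational.
\begin{enumerate}
\item[\textup{(1)}] An extension with ramification index one and separable residue extension is tangentially dominant. There is a tangentially dominant extension of $M$ with algebraically closed residue field, and it has ramification index one.
\item[\textup{(2)}] The group $\Gr^rG_M$ is abelian and killed by $p$, and the characteristic form is an injective homomorphism
\[
\ch\colon\Hom(\Gr^rG_M,\mathbf F_p)\lra\Hom_{\overline F}(\frakm^r_{\overline M}/\frakm^{r+}_{\overline M},T_M).
\]
\item[\textup{(3)}] If $M'/M$ is tangentially dominant, then $G^r_{M'}$ maps onto $G^r_M$, and $\ch$ commutes with pullback to $M'$.
\end{enumerate}
\end{prop}

The next lemma is needed only in Proposition \ref{ex2}. Assume that $F$ is algebraically closed. Then $T_M=\frakm/\frakm^2$, so the characteristic form of a character $\chi$ of $\Gr^rG_M$ is multiplication by an element $a_M(\chi)\in\frakm_{\overline M}^{1-r}/\frakm_{\overline M}^{(1-r)+}$. For a wild character of $G_M$, this element is the coefficient of $\rmd\log\pi$ in $\rsw(\chi)$, up to a fixed sign (\cite{KS19}, \cite[Section 4]{O25}).

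\begin{lemma}\label{different}
Let $L/M$ be a finite extension, and let $\varpi$ be a uniformizer of $L$ with minimal polynomial $h$ over $M$. Let $\chi$ be a character of $G_L$ of order $p$, defining an extension $L'/L$. Assume $r=c(L'/M)>\max(c(L/M),1)$. Then $\chi$ induces a non-zero character of $\Gr^rG_M$, and
\[
a_M(\chi)=-\frac{h(0)}{\varpi h'(\varpi)}\,a_L(\chi).
\]
\end{lemma}
\begin{proof}
Let $\tilde L$ be the Galois closure of $L'/M$, with group $G$. The last non-trivial ramification group $G^r$ fixes $L$, so it is also the last one for $\tilde L/L$. It is normal in $G$, so it does not fix $L'$. Let $\xi$ be a uniformizer of $\tilde L$, with minimal polynomials $f_M$ over $M$ and $f_L$ over $L$. By \cite[Proposition 1.2]{Sa20},
\[
a_M(\chi)=\theta\,f_M(0)/f_M'(\xi),\qquad a_L(\chi)=\theta\,f_L(0)/f_L'(\xi),
\]
where $\theta$ depends only on $\chi|_{G^r}$ and on the elements $\sigma\xi-\xi$ for $\sigma\in G^r$.

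We have $f_M=\prod_\tau f_L^\tau$, where $\tau$ runs over the $M$-embeddings of $L$. For $\tau\ne1$, all coefficients of $f_L^\tau-f_L$ are divisible by $\tau\varpi-\varpi$, and $f_L(0)$ is a uniformizer of $L$. Hence, up to factors in $1+\frakm_{\overline M}$,
\[
\frac{f_L^\tau(\xi)}{f_L^\tau(0)}=\frac{(f_L^\tau-f_L)(\xi)}{f_L^\tau(0)}\sim1-\frac{f_L(0)}{\tau f_L(0)}\sim1-\frac{\varpi}{\tau\varpi}.
\]
The product of the last terms over $\tau\neq1$ is $-\varpi h'(\varpi)/h(0)$.
\end{proof}

\subsection{Global theory}

From now on $K$ is as in the introduction, and $\pi$ is a uniformizer of $K$. Let $X$ be an integral scheme, flat and of finite type over $\calO_K$, and let $U\subset X_K$ be a smooth dense open subset. Let $C_j$ be the prime divisors of $X$ in $X-U$. We assume that $X$ is regular at their generic points, and we denote the complete local fields there by $K_j$. We call $C_j$ \emph{vertical} if it lies in $X_k$. A \emph{cover} is a finite \'etale cover. Covers of $U$ are tame along the non-vertical $C_j$.

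\begin{definition}
For $D=\sum m_jC_j$ with $m_j\in\Q_{\ge0}$, let $\pi_1(X,D)$ be the quotient of $\pi_1(U)$ classifying the covers $W$ with $c(W|_{K_j})\le m_j$ for all $j$. Let $\pi_1^{\ab}(X,D)$ be its abelianization.
\end{definition}

The group $\pi_1^{\ab}(X,D)$ is dual to the group of characters with $\dt(\chi|_{K_j})\le m_j$ for all $j$. It is therefore the group of \cite[Definition 1.11]{Ooe}.

\begin{remark}\label{basechange}
Let $K'/K$ be a complete extension with uniformizer $\pi$ and algebraically closed residue field. The map $\calO_K\to\calO_{K'}$ is regular, so base change preserves regularity, normality and transversality. The local fields $K_j$ change by extensions with ramification index one and separable residue extension, so conductors are unchanged. In comparing conductors we may thus assume that $k$ is algebraically closed.
\end{remark}

In the rest of this section, $X$ is regular and $C=X-U$ is a simple normal crossing divisor. For vertical $C_j$, let $B_j\subset C_j$ be the divisor cut out by the other components. There is a residue sequence
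\begin{equation}\label{residue}
0\lra\Omega^1_{C_j}(\log B_j)\lra\Omega^1_X(\log C)|_{C_j}\lra\calO_{C_j}\lra0.
\end{equation}
The \emph{Swan divisor} of $\chi\in\rmH^1(U,\Q/\Z)$ is the vertical divisor $R=\sum r_jC_j$ with $r_j=\sw(\chi|_{K_j})$. Let $Y$ be a regular divisor meeting $C$ transversally, and let $Z$ be a component of $Y\cap C_j$.

\begin{prop}[Kato]\label{kato}
Assume $r_j>0$.
\begin{enumerate}
\item[\textup{(1)}] The element $\rsw(\chi|_{K_j})$ extends to a global section of $\Omega^1_X(\log C)(R)|_{C_j}$.
\item[\textup{(2)}] Along $Z$, the character $\chi|_{U\cap Y}$ has Swan conductor at most $r_j$, and its image under $\rsw_{r_j}$ is the pullback of this section.
\end{enumerate}
\end{prop}

These are \cite[Theorems 7.1 and 9.1]{Ka89}. For (2), see also \cite[Lemma 1.14]{Ooe} and \cite[Section 4.3]{KLS}.

\begin{lemma}\label{criterion}
\textup{(1)} If a cover of $U$ is tame along $C_j$, its conductors along $C_j$ and along $Z$ are equal.

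\textup{(2)} If $r_j>0$ and the leading term of $\chi|_{K_j}$ has non-zero pullback to $Z$, then $\chi$ has the same $\sw$ and the same $\dt$ along $C_j$ and along $Z$.
\end{lemma}
\begin{proof}
(1) Pass to the strict henselization of $X$ at the generic point of $Z$. By Abhyankar's lemma, each component of the cover is obtained by extracting a root of an equation of $C_j$, of order prime to the residue characteristic. This equation restricts to a uniformizer on $Y$.

(2) This follows from Propositions \ref{kato} (2) and \ref{abelian} (1).
\end{proof}

We turn to curves. Assume that $k$ is algebraically closed.

\begin{definition}
A marked curve over $\calO_K$ is a triple $(S,B,S_0)$ as follows: $S$ is regular, flat and projective over $\calO_K$ with $S_K$ a geometrically connected curve, $B$ is a simple normal crossing divisor whose support contains $S_k$, and $S_0$ is a component of $S_k$. We put
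\[
b=b(S,B)=2g(S_K)+\deg B_K.
\]
\end{definition}

Write $S_k=\sum\mu_iS_i$. Let $B_i$ be the set of points where $S_i$ meets the rest of $B$, and put
\[
\kappa_i=2g(S_i)-2+\#B_i,\qquad\kappa_i^+=\max(\kappa_i,0).
\]
Adjunction gives $\kappa_i=\deg\omega_{S/\calO_K}(B)|_{S_i}$, and hence
\begin{equation}\label{adjunction}
\sum_i\mu_i\kappa_i=b-2.
\end{equation}

Call $S_i\ne S_0$ \emph{superfluous} if it is rational, $S_i^2=-1$, and $B_i$ consists of one point, or of two points lying on distinct components of $B-S_i$. Contracting such a curve gives a marked curve with the same $S-B$ and the same $S_0$. A marked curve is \emph{minimal} if it has no superfluous component.

The following estimate is a variant of the computation behind the Hurwitz bound. It is needed only for non-reduced fibers.

\begin{lemma}\label{graph}
For a minimal marked curve, $\sum_i\mu_i\kappa_i^+\le6(b-2+2\mu_0)$.
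\end{lemma}
\begin{proof}
Call $S_i$ \emph{principal} if $i=0$ or $\kappa_i>0$. Since $S_k$ is connected, every other component is rational with $\#B_i\in\{1,2\}$.

A non-principal component with $\#B_i=1$ is the first member of a chain of non-principal components leading to a principal component $S_l$. We call this chain a \emph{twig} of $S_l$. By minimality, its members have self-intersection at most $-2$. The relations $S_k\cdot S_i=0$ then show that the multiplicities along the twig, followed by $\mu_l$, are strictly increasing integer multiples of the first one. So the first one is $\mu_l/m$ for an integer $m\ge2$, and $m=2$ forces the twig to have one member. Put $\lambda_l=\kappa_l-\sum1/m$, the sum running over the twigs of $S_l$. By \eqref{adjunction},
\[
\sum_{S_l\text{ principal}}\mu_l\lambda_l=b-2.
\]

Call $S_i\neq S_0$ a \emph{fork} if $\kappa_i=1$ and $S_i$ has two twigs with $m=2$. By connectedness, the third point of $B_i$ leads through a possibly empty chain of non-principal components to a principal component $S_l$, which is not a fork. In particular $\lambda_i=0$. We say that the fork is attached to $S_l$. The third neighbor of $S_i$ has multiplicity $(-S_i^2-1)\mu_i\ge\mu_i$, and the multiplicities do not decrease along the chain. Thus $\mu_l\ge\mu_i$.

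Let $S_l$ be principal and not a fork, with $t$ twigs and $u$ attached forks. It suffices to prove that $\kappa_l^++u\le6\lambda_l$ for $l\ne0$, and that $\kappa_0^++u\le6(\lambda_0+2)$ for $l=0$. In both cases $\lambda_l\ge\kappa_l-t/2$.

If $l=0$, then $t+u\le\kappa_0+2$ and $\kappa_0^+\le\kappa_0+2$. Hence $0\le\kappa_0^++u\le2\kappa_0+4-t\le2(\lambda_0+2)$.

If $l\ne0$, one further point of $B_l$ leads to $S_0$, so $t+u\le\kappa_l+1$. When $(\kappa_l,t)=(1,2)$, we have $u=0$ and $\lambda_l\ge1-\frac12-\frac13=\frac16$, as required. Otherwise $\lambda_l\ge\frac12$, and $\kappa_l+u\le2\kappa_l+1-t\le2\lambda_l+1\le4\lambda_l$.
\end{proof}

\begin{prop}\label{curve}
Let $(S,B,S_0)$ be a marked curve. Let $\chi\in\rmH^1(S-B,\Q/\Z)$ be wildly ramified along $S_0$, with Swan divisor $R=\sum r_iS_i$.
\begin{enumerate}
\item[\textup{(1)}] Assume that $S_k$ is reduced, and write $\rsw(\chi)=\pi^{-r_0}(\alpha+a\,\rmd\log\pi)$ along $S_0$. If the rational function $a$ is non-constant, it has at most $b-1$ zeros. If the rational form $\alpha$ is non-zero, it has at most $b$ poles and at most $b-2$ zeros. Zeros and poles are counted with multiplicity.
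\item[\textup{(2)}] In general, $R\cdot S_0\le6\max(b,2)$. If $\rsw(\chi)$ has zero residue along $S_0$, it vanishes at no more than $6\max(b,2)$ points of $S_0-B_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\rho_i=R\cdot S_i$. We claim that
\begin{equation}\label{balance}
\sum_i\mu_i\rho_i=0,\qquad\rho_i+\kappa_i^+\ge0\quad\text{for all }i.
\end{equation}
The equality says $R\cdot S_k=0$. If $r_i=0$, then $\rho_i\ge0$. If $r_i>0$, then by Proposition \ref{kato} (1) and \eqref{residue}, one of the line bundles $\calO(R)|_{S_i}$ and $\Omega^1_{S_i}(\log B_i)(R)$ has a non-zero section. Their degrees are $\rho_i$ and $\rho_i+\kappa_i$. This proves the claim.

Contracting a superfluous $S_i$ replaces $\rho_0$ by $\rho_0+\rho_i(S_i\cdot S_0)$. Here $\rho_i\ge0$ by \eqref{balance}, since $\kappa_i\le0$. The contraction is an isomorphism near $S_0-B_0$. For both assertions we may therefore assume that the marked curve is minimal.

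(1) A component $S_i\ne S_0$ of a reduced fiber with $\kappa_i<0$ is superfluous. Hence $\kappa_i\ge0$ for $i\ne0$. Put $\tilde r_i=\max(r_i,r_0)$ and
\[
\tilde\rho_i=\Bigl(\sum_l\tilde r_lS_l\Bigr)\cdot S_i=\sum_{l\ne i}(\tilde r_l-\tilde r_i)(S_l\cdot S_i).
\]
We have $\tilde\rho_i\ge\rho_i$ if $r_i\ge r_0$, and $\tilde\rho_i\ge0$ otherwise. So $\tilde\rho_i\ge-\kappa_i$ for all $i\ne0$. Since $\sum\tilde\rho_i=0$, we obtain
\[
\tilde\rho_0\le\sum_{i\ne0}\kappa_i=b-2-\kappa_0.
\]
By Proposition \ref{kato} (1), $a$ and $\alpha$ are sections of $\calO_{S_0}$ and $\Omega^1_{S_0}(\log B_0)$, each twisted by $\sum_{l\neq0}(r_l-r_0)S_l|_{S_0}$. The positive part of this divisor has degree $\tilde\rho_0$.

Thus $a$ has at most $\tilde\rho_0$ poles. If $a$ is non-constant, then $B_0\ne\emptyset$, so $\kappa_0\ge-1$ and $\tilde\rho_0\le b-1$. The form $\alpha$ has at most $\tilde\rho_0+\#B_0\le b-2g(S_0)$ poles, and therefore at most $b-2$ zeros.

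(2) Both quantities are at most $\rho_0+\kappa_0^+$. By \eqref{balance} and Lemma \ref{graph},
\[
\mu_0(\rho_0+\kappa_0^+)\le\sum_i\mu_i(\rho_i+\kappa_i^+)=\sum_i\mu_i\kappa_i^+\le6(b-2+2\mu_0)\le6\mu_0\max(b,2).\qedhere
\]
\end{proof}

\section{Main Theorem}

Let $X\subset\bfP^N_{\calO_K}$ be regular, flat and projective, with $X_K$ geometrically connected of dimension $n\ge2$. Let $C$ be a simple normal crossing divisor whose support contains $X_k$, and put $U=X-C$. Let $Y$ be a regular hypersurface section of degree $d$ meeting $C$ transversally, and put $V=U\cap Y$. The integers $g$ and $s$ are as in the introduction.

\begin{thm}\label{main}
Assume one of the following conditions.
\begin{enumerate}
\item[\textup{(1)}] $X$ is strictly semi-stable and $d>2g+s$.
\item[\textup{(2)}] $d>6\max(2g+s,2)$.
\item[\textup{(3)}] $X$ is smooth over $\calO_K$ and $pd\deg X_K>2g-2$.
\end{enumerate}
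Then every $\chi\in\rmH^1(U,\Q/\Z)$ has the same Swan conductor and the same total dimension along $C_j$ and along each component of $Y\cap C_j$, for all $j$. For every effective divisor $D$ supported in $C$, with $E=D|_Y$, the map
\[
\pi_1^{\ab}(Y,E)\lra\pi_1^{\ab}(X,D)
\]
is bijective for $n\ge3$ and surjective for $n=2$.
\end{thm}

Since $U$ is a variety over a field of characteristic $0$, the map $\pi_1(V)\to\pi_1(U)$ is bijective for $n\ge3$ and surjective for $n=2$ (\cite[Theorem 1.1]{EK16}, \cite[Lemma 2.4]{Ooe}). Every $C_j$ meets $Y$, so the second assertion follows from the first. By Remark \ref{basechange}, we assume in the rest of this section that $k$ is algebraically closed. For vertical $C_j$, the ample divisor $Y\cap C_j$ of $C_j$ is then smooth and irreducible.

\begin{definition}
Let $C_j$ be vertical. A test curve for $C_j$ is a marked curve $(S,B,S_0)$ over $\calO_{K'}$, for some $K'$ as in Remark \ref{basechange} with residue field $k'$, together with an $\calO_K$-morphism $S\to X$. We require that $S-B$ map into $U$, and that $S_0$ map isomorphically onto the section of $C_j\otimes k'$ by a linear subspace of codimension $n-1$ that is generic over $k$.

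If $X$ is strictly semi-stable, let $\beta_j$ be the minimum of $b(S,B)$ over the test curves for $C_j$ with reduced closed fiber.
\end{definition}

To obtain a test curve, lift a generic linear subspace of codimension $n-1$ to $\calO_{K'}$, and intersect it with $X$ and $C$. Bertini's theorem, applied to the strata of $C$ in the closed fiber, shows that the result is a test curve for each vertical $C_j$. We call it the \emph{linear} test curve. It has $b=2g+s$, and its closed fiber has the same multiplicities as $X_k$. In the strictly semi-stable case this gives
\begin{equation}\label{beta}
\beta_j\le2g+s.
\end{equation}

For a test curve, $S_0$ passes through the generic point of $C_j$ in a generic direction. Likewise, it meets a given prime divisor of $C_j$ transversally, at points lying over the generic point of that divisor, and in generic directions. This follows from the irreducibility of the incidence varieties. Consequently, a non-zero rational function or rational $1$-form on $C_j$ has non-zero pullback to $S_0$, and its order along a prime divisor is the order of the pullback at each intersection point.

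\begin{thm}\label{sharp}
Assume that $X$ is strictly semi-stable. Let $C_j$ be vertical, and put $Z=Y\cap C_j$. Assume $\deg Z\ge\beta_j$, with strict inequality if $p\mid\beta_j$. Then every $\chi\in\rmH^1(U,\Q/\Z)$ has the same Swan conductor and the same total dimension along $C_j$ and along $Z$.
\end{thm}

We use the following form of the bound in \cite{BM} and \cite[Section 3]{EsKl}, and include its proof.

\begin{lemma}\label{pfaff}
Let $\mathcal L$ be a line bundle on $C_j$. Let $\omega\in\rmH^0(C_j,\Omega^1_{C_j}\otimes\mathcal L)$ have non-zero restriction in $(\Omega^1_{C_j}\otimes\mathcal L)|_Z$, but zero pullback in $\Omega^1_Z\otimes\mathcal L$. Then $\deg Z\le\deg\mathcal L$, and equality implies $p\mid\deg Z$.
\end{lemma}
\begin{proof}
By the conormal sequence, $\omega$ defines a non-zero section of $\mathcal L(-Z)|_Z$. This line bundle has degree $d(\deg\mathcal L-\deg Z)$, which gives the inequality.

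In case of equality the section vanishes nowhere. Let $f_i$ be local equations of $Z$. We can trivialize $\mathcal L$ locally along $Z$ so that $\omega$ becomes $\omega_i=\rmd f_i+f_i\eta_i$ with $\eta_i$ regular. On an overlap we have $\omega_i/f_i=h\,\omega_l/f_l$ for a unit $h$, and comparing residues shows $h\equiv1\bmod f_l$. Hence
\[
\rmd\log(f_i/f_l)+\eta_i-\eta_l=\frac{h-1}{f_l}\,\omega_l,
\]
and the right side pulls back to zero on $Z$. So $c_1(\calO_Z(Z))=0$ in $\rmH^1(Z,\Omega^1_Z)$. Restricting to a smooth linear curve section of $Z$ gives $p\mid d\deg Z$. As $d$ divides $\deg Z$, we get $p\mid\deg Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that the conclusion fails for $\chi$. By Lemma \ref{criterion}, $\chi$ is wild along $C_j$, and its leading term pulls back to zero on $Z$. Write $\rsw(\chi|_{K_j})=\pi^{-r}(\alpha+a\,\rmd\log\pi)$. Choose a test curve with reduced closed fiber and $b=\beta_j$. Its local field at $S_0$ is an extension of $K_j$ with uniformizer $\pi$, and $(\alpha,a)$ has non-zero pullback to $S_0$. This pullback therefore gives the refined Swan conductor of $\chi|_{S-B}$, and Proposition \ref{curve} (1) applies to it.

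If $a\ne0$, then $a$ vanishes along $Z$. So $a|_{S_0}$ has at least $\deg Z$ zeros, and $\deg Z\le\beta_j-1$.

If $a=0$, let $P$ be the polar divisor of $\alpha$ as a rational section of $\Omega^1_{C_j}$. It does not contain $Z$, by Proposition \ref{kato} (1). Counting poles on $S_0$ gives $\deg P\le\beta_j$. If $\alpha$ vanishes along $Z$ as a section of $\Omega^1_{C_j}$, counting zeros on $S_0$ gives $\deg Z\le\beta_j-2$. Otherwise Lemma \ref{pfaff} applies with $\mathcal L=\calO(P)$. It gives $\deg Z\le\beta_j$, with equality only if $p\mid\beta_j$.

Each case contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Since $\deg(Y\cap C_j)\ge d$, this follows from \eqref{beta} and Theorem \ref{sharp} for vertical $C_j$, and from Lemma \ref{criterion} (1) for the other components.

In the other two cases, suppose that the first assertion fails for $\chi$ and $C_j$. As above, $\chi$ is wild along $C_j$, and its leading term pulls back to zero on $Z=Y\cap C_j$. Let $R$ be the Swan divisor of $\chi$, and let $(S,B,S_0)$ be the linear test curve for $C_j$. Along each component of $R$, the leading term has non-zero pullback to $S$. Hence the Swan divisor of $\chi|_{S-B}$ is $R|_S$.

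(2) If the leading term is the residue, it is a non-zero section of $\calO(R)|_{C_j}$ vanishing along $Z$. Then $\deg Z\le R\cdot S_0$.

Otherwise it is a section $\omega$ of $\Omega^1_{C_j}(\log B_j)(R)$. By transversality, the kernel of
\[
\Omega^1_{C_j}(\log B_j)|_Z\lra\Omega^1_Z(\log(B_j\cap Z))
\]
is $\calO(-Y)|_Z$. So $\omega|_Z$ is a section of $\calO(R-Y)|_Z$. If this section is non-zero, we again get $\deg Z\le R\cdot S_0$. If it is zero, then $\rsw(\chi|_{S-B})$ vanishes at the $\deg Z$ points of $Z\cap S_0\subset S_0-B_0$.

In all cases Proposition \ref{curve} (2) gives $d\le\deg Z\le6\max(2g+s,2)$, a contradiction.

(3) We use an argument familiar from the study of Kodaira vanishing in characteristic $p$. Here $C_j=X_k$ and $R$ is principal, so $a$ is a constant. As the leading term vanishes on $Z$, we have $a=0$. Thus $\alpha$ is a non-zero section of $\Omega^1_{X_k}(\log B_j)$ with zero pullback to $Z$, and it is closed by Proposition \ref{abelian} (2). Its residues along the components of $B_j$ are constants. They vanish because $Z$ meets each component transversally. So $\alpha$ is regular.

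Let $m$ be maximal with $\alpha\in\rmH^0(X_k,\Omega^1_{X_k}(-mZ))$. Since $\calO_Z(-(m+1)Z)$ has no non-zero section, $\alpha$ has non-zero image in $\Omega^1_Z(-mZ)$. In particular $m\ge1$. Write $\alpha=f^m\eta$ for a local equation $f$ of $Z$. Then $\rmd\alpha=0$ gives $m\,\rmd f\wedge\eta\equiv0\bmod f$, and hence $p\mid m$. Restriction to the curve $S_0$, which has genus $g$, gives $pd\deg X_K\le2g-2$, a contradiction.
\end{proof}

\section{General hypersurfaces}

In this section, $X\subset\bfP^N_{\calO_K}$ is normal, flat and projective, with reduced closed fiber and with $X_K$ geometrically connected of dimension $n\ge2$. Let $U\subset X_K$ be a smooth dense open subset. Fix $d\ge1$, and let $\mathcal H$ be the projective space over $\calO_K$ of hypersurfaces of degree $d$. A point of $\mathcal H(\calO_K)$ defines a section $Y$ of $X$. We write $[Y_k]\in\mathcal H(k)$ for its reduction, and $V=U\cap Y$.

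There is a dense open subset $\mathcal U_0\subset\mathcal H_k$ such that $[Y_k]\in\mathcal U_0$ implies the following.
\begin{enumerate}
\item[(a)] The map $\pi_1(V)\to\pi_1(U)$ is bijective for $n\ge3$ and surjective for $n=2$.
\item[(b)] The scheme $Y$ is integral and flat, and the prime divisors of $Y$ outside $V$ are the components of the $Y\cap C_j$. Near their generic points, $X$ is regular, $X-U$ is a regular divisor, and $Y$ meets it transversally.
\item[(c)] The section $Y$ meets each component of $X_{\overline k}$ in an irreducible set.
\end{enumerate}
Indeed, (a) holds for general $Y_K$ by the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, 1.2]{GM} and the homotopy exact sequence over $K$. Properties (b) and (c) hold for general $Y_K$ and $Y_k$ by Bertini's theorems. Finally, the closure in $\mathcal H$ of a proper closed subset of $\mathcal H_K$ does not contain $\mathcal H_k$. So the conditions on $Y_K$ follow from an open dense condition on $[Y_k]$.

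For $D=\sum m_jC_j$, let $E$ have coefficient $m_j$ at each component of $Y\cap C_j$.

\begin{thm}\label{general}
\textup{(1)} There is a dense open subset $\mathcal U\subset\mathcal U_0$ with the following property. If $[Y_k]\in\mathcal U$, then every character of $\pi_1(U)$ has the same conductor along $C_j$ and along the components of $Y\cap C_j$, for all $j$.

\textup{(2)} If $[Y_k]\in\mathcal U_0$ lies outside a certain countable union of proper closed subsets, the same holds for every cover of $U$.

Consequently, for $n\ge3$ and every $D$, we have $\pi_1^{\ab}(Y,E)\cong\pi_1^{\ab}(X,D)$ in case \textup{(1)}, and $\pi_1(Y,E)\cong\pi_1(X,D)$ in case \textup{(2)}.
\end{thm}

The last assertion follows from the others and (a). The image in $\mathcal H_k$ of a proper closed subset of $\mathcal H_{\overline k}$ is a proper closed subset, so we may assume that $k$ is algebraically closed. By (b), Lemma \ref{criterion} applies near the generic points of $Y\cap C_j$, and it settles the tame case. It thus suffices to treat one vertical $C_j$ and the covers that are wild along it. Put $M=K_j$, with residue field $F$, and $Z=Y\cap C_j$. Note that $\pi$ is a uniformizer of $M$.

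We recall that in characteristic $0$ the group $\overline\Pi=\pi_1(U_{\overline K})$ is topologically finitely generated, and is invariant under extensions of algebraically closed fields.

\begin{proof}[Proof of \textup{(1)}]
For $r\ge1$, let $A_r$ be the group of characters of $\pi_1(U)$ of $p$-power order with $\sw(\chi|_M)\le r$. The map $\rsw_r$ induces a homomorphism
\[
A_r\lra\Omega^1_F\oplus F/k,\qquad\chi\longmapsto(\alpha,\ a\bmod k).
\]
It kills $pA_r$ and the characters coming from $K$. The quotient of $A_r$ by the latter embeds in $\Hom(\overline\Pi,\Q_p/\Z_p)$, so its dual is a finitely generated $\Z_p$-module. The homomorphism therefore has finite image.

By Proposition \ref{abelian} (2), a pair $(\alpha,a)$ with $r>e'$ is a $k^\times$-multiple of a pair with $1\le r\le e'$. The prime-to-$p$ part of a character does not affect $\rsw$. Hence the wild characters yield only finitely many pairs $(\alpha,a\bmod k)$ up to $k^\times$.

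If $a\notin k$, write $a=a_1^{p^m}$ with $\rmd a_1\ne0$. The form $\rmd a_1$ depends only on $a\bmod k$. Up to scalars, we obtain finitely many non-zero forms $\alpha$ and $\rmd a_1$ on $C_j$. A non-zero rational $1$-form has non-zero pullback to a general $Z$, because $n\ge2$ and the hypersurfaces through a smooth point have arbitrary tangent hyperplanes there. Choose $\mathcal U$ so that this holds for all these forms. Then every leading term has non-zero pullback to $Z$, the case $a\in k^\times$ being clear. We conclude by Lemma \ref{criterion} (2).
\end{proof}

For (2) we descend to a smaller field. The ring $\calO_K$ is generated by $\pi$ over the Witt ring $W(k)$. Given a countable subset of $K$, we collect the Witt coordinates of its elements and of the Eisenstein polynomial of $\pi$. This shows that the subset lies in a complete subfield $K_0$ with uniformizer $\pi$ whose residue field $k_0\subset k$ is countable and algebraically closed.

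Suppose that $X$, $U$ and $C_j$ descend to $X_0$, $U_0$ and $C_{j,0}$ over such a ring $\calO_{K_0}$. Let $M_0$ be the local field of $X_0$ at $C_{j,0}$, with residue field $F_0$. Let $M'$ be the local field of $Y$ at $Z$, with residue field $F'$.

\begin{lemma}\label{generic}
Assume that $[Y_k]\in\mathcal U_0$ is generic over $k_0$. Then $M'$ is a tangentially dominant extension of $M_0$, the map $\Omega^1_{F_0}\otimes\overline F_0\to\Omega^1_{F'}\otimes\overline{F'}$ is injective, and $\overline F_0\cap k=k_0$ in $\overline{F'}$.
\end{lemma}
\begin{proof}
The generic point of $Z$, together with $[Y_k]$, maps to the generic point of the incidence variety of $C_{j,0}$ over $k_0$. So $Z$ dominates $C_{j,0}$, and $M'$ is an extension of $M_0$. Moreover, the kernel of the surjection $\Omega^1_{F_0}\otimes\overline{F'}\to\Omega^1_{F'}\otimes\overline{F'}$ is the conormal line of $Z$, and this line is generic over $F_0$. As $n\ge2$, it is not defined over $\overline F_0$. This gives the injectivity.

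By \eqref{cot}, the kernel of $T_{M_0}\otimes\overline{F'}\to T_{M'}$ is also a line $\ell$ not defined over $\overline F_0$. A non-zero polynomial over the algebraically closed field $\overline F_0$ cannot have a generator of $\ell$ as a factor. Hence $\Sym T_{M_0}\to\Sym T_{M'}$ is injective.

Suppose that $c\in\overline F_0\cap k$ is not in $k_0$, and let $k_1\subset k$ be the algebraic closure of $k_0(c)$. The compositum $F_1=k_1F_0\subset F'$ is algebraic over $F_0$. So it is finitely generated of transcendence degree $n-1$ over $k_1$. Then $\Omega^1_{F_0}\otimes F_1\to\Omega^1_{F_1}$ has a non-zero kernel, contrary to the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} \textup{(2)}]
Put $\Pi=\pi_1(U)$, with base point $\Spec\overline M$. For rational $r>1$, let $\Pi^r$ and $\Pi^{r+}$ be the images of $G_M^r$ and $G_M^{r+}$ in $\Pi$. By Proposition \ref{saito}, they map onto $G_K^r$ and $G_K^{r+}$. It suffices to show that, up to conjugation, the image of $G_{M'}^r$ is $\Pi^r$ for all such $r$.

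\emph{Step 1: the choice of $K_0$.} There is a countable set $\mathcal N$ of open normal subgroups of $\Pi$ such that, for every rational $r>1$:
\begin{enumerate}
\item[(i)] $\overline\Pi\cap\Pi^r=\bigcap_{\Delta\in\mathcal N}(\overline\Pi\cap\Pi^r\Delta)$;
\item[(ii)] every character of $\Pi^r/\Pi^{r+}$ is a sum $\psi_0+\psi_1$, where $\psi_0$ vanishes on $\Pi^r\cap\Delta$ for some $\Delta\in\mathcal N$, and $\psi_1$ comes from $\Gr^rG_K$.
\end{enumerate}
Indeed, (i) holds when $\Delta$ runs over all open normal subgroups, and $\overline\Pi$ has only countably many open subgroups. For (ii), the kernel of $\Pi^r/\Pi^{r+}\to\Gr^rG_K$ is a quotient of $\overline\Pi\cap\Pi^r$, so it has countably many continuous characters. Modulo the characters of $\Gr^rG_K$, there are therefore countably many characters to consider. Each of them vanishes on some $\Pi^r\cap\Delta$.

Choose $K_0$ as above so that the covers corresponding to the members of $\mathcal N$ also descend to $U_0$. Take $[Y_k]$ generic over $k_0$. This excludes countably many proper closed subsets of $\mathcal H_k$.

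\emph{Step 2: $G^r_{M'}$ maps into $\Pi^r$.} Put $\Pi_0=\pi_1(U_0)$, so that $\Pi=\Pi_0\times_{G_{K_0}}G_K$. Let $\Pi^r_0$ be the image of $G^r_{M_0}$ in $\Pi_0$. By Proposition \ref{saito} applied to $M/M_0$, the group $\Pi^r$ maps onto $\Pi^r_0$. We claim that
\begin{equation}\label{fiberproduct}
\Pi^r=\Pi_0^r\times_{G_{K_0}}G_K^r.
\end{equation}
Let $\sigma$ belong to the right side. After multiplying by an element of $\Pi^r$, we may assume $\sigma\in\overline\Pi$. Each $\Delta\in\mathcal N$ contains the kernel of $\Pi\to\Pi_0$, so $\sigma\in\Pi^r\Delta$. Now (i) gives $\sigma\in\Pi^r$.

Embed $\overline M_0$ and $\overline K$ in $\overline{M'}$, over $M_0$ and $K$ respectively, so that the embeddings agree on $\overline K_0$. This is possible since $K\otimes_{K_0}\overline K_0$ is a field. The geometric points $\Spec\overline M$ and $\Spec\overline{M'}$ of $U$ both factor through the integral scheme $\Spec(\overline M_0\otimes_{\overline K_0}\overline K)$. Every cover of $U$ splits over this scheme, since over $\overline K$ it descends to $U_0\otimes\overline K_0$. This gives a path between the two base points. Along it, the components of $G_{M'}\to\Pi$ are the natural maps $G_{M'}\to G_{M_0}\to\Pi_0$ and $G_{M'}\to G_K$.

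Both $M'/M_0$ and $M'/K$ are tangentially dominant. By Proposition \ref{saito} (3) and \eqref{fiberproduct}, the group $G^r_{M'}$ maps into $\Pi^r$ for every $r>1$.

\emph{Step 3: $G^r_{M'}$ maps onto $\Pi^r$.} Let $\psi$ be a character of $\Pi^r/\Pi^{r+}$ vanishing on $G^r_{M'}$, and write $\psi=\psi_0+\psi_1$ as in (ii). Then $\psi_0$ comes from $\Gr^rG_{M_0}$. Evaluate the characteristic forms at a fixed element of $\overline K_0$ of valuation $r$. We obtain $\omega_0\in T_{M_0}$ from $\psi_0$, and $c[\pi]$ with $c\in k$ from $\psi_1$. By functoriality,
\[
\omega_0+c[\pi]=0\quad\text{in }T_{M'}.
\]
By \eqref{cot} and the injectivity in Lemma \ref{generic}, we have $\omega_0=a[\pi]$ with $a\in\overline F_0$. Then $a=-c$ lies in $\overline F_0\cap k=k_0$. Hence $\omega_0+c[\pi]=0$ holds in $T_M$ as well. The injectivity of $\ch$ for $M$ gives $\psi=0$.

Thus $G^r_{M'}\to\Pi^r/\Pi^{r+}$ is surjective for every rational $r>1$. In a finite quotient of $\Pi$, the filtration $(\Pi^r)$ has finitely many jumps, all rational. Descending induction over them shows that $G^r_{M'}$ and $\Pi^r$ have the same image in that quotient. This proves the assertion.
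\end{proof}

\section{Examples}

Assume that $k$ is algebraically closed, that $\zeta_p\in K$, and that $n\ge2$. The symbols $e$ and $e'$ now refer to $K$.

Let $X^\circ$ be either $\bfP^n_{\calO_K}$, or $(\bfP^1_{\calO_K})^n$ in its Segre embedding. Order the homogeneous coordinates $T_0,T_1,\dots$ so that $x_i=T_i/T_0$, for $1\le i\le n$, are the standard affine coordinates. Let $o$ be the origin of the closed fiber, and let $\Gamma\subset X^\circ$ be a relative simple normal crossing divisor not containing $o$.

Let $X$ be the blow-up of $X^\circ$ at $o$. It is strictly semi-stable with closed fiber $C_0+C_1$, where the exceptional divisor $C_1\cong\bfP^n_k$ has affine coordinates $t_i=x_i/\pi$. Put $C=C_0+C_1+\Gamma$. We embed $X$ by the quadratic forms in the ideal $(\pi T_0,T_1,T_2,\dots)$, so that $C_1$ is a linear subspace.

\begin{lemma}\label{fermat}
For every $d\ge2$ prime to $p$, there is a regular hypersurface section $Y$ of degree $d$, meeting $C$ transversally, such that $Y\cap C_1$ is the Fermat hypersurface $1+t_1^d+\dots+t_n^d=0$.
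\end{lemma}
\begin{proof}
Define $Y$ by the form
\[
T_0^d\bigl((\pi T_0)^d+T_1^d+\dots+T_n^d\bigr)+\Psi,
\]
where $\Psi\in(T_1,T_2,\dots)^{d+1}$ has degree $2d$ and general reduction. Then $Y\cap C_1$ and $Y\cap C_0\cap C_1$ are smooth Fermat hypersurfaces. Since $2d>d+1$, the forms $\Psi$ define an immersion of $X_k^\circ-\{o\}$. By Bertini's theorem, $Y$ is transversal to all other strata of $C$ in the closed fiber. By properness, it is transversal to $C$ everywhere.
\end{proof}

\begin{prop}\label{ex1}
Let $2\le d<e'$ with $p\nmid d$, and put $u=1+\pi^d+x_1^d+\dots+x_n^d$. Take $X^\circ=\bfP^n_{\calO_K}$ and $\Gamma=\{T_0=0\}\cup\{u=0\}$, and let $Y$ be as in Lemma \ref{fermat}. Then
\[
\deg(Y\cap C_1)=d=\beta_1-1,\qquad 2g+s=2^{n-1}(d+n-2)+2,
\]
and $\pi_1^{\ab}(Y,E)\to\pi_1^{\ab}(X,D)$ is not injective for some divisor $D$ with integer coefficients and support $C$.
\end{prop}
\begin{proof}
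Let $\chi$ be the Kummer character defined by $u^{1/p}$. We have $u=1+\pi^d(1+\sum t_i^d)$. By Proposition \ref{abelian}, $\chi$ has total dimension $e'-d+1$ along $C_1$. On $Y$, the element $u-1$ has valuation at least $d+1$ along $Y\cap C_1$, so the total dimension there is at most $e'-d$.

Let $D$ have coefficient $e'-d$ at $C_1$ and large coefficients elsewhere. Then $\chi|_V$ is a character of $\pi_1^{\ab}(Y,E)$, while its unique extension $\chi$ is not a character of $\pi_1^{\ab}(X,D)$. So the map is not injective.

Lift a generic line of $C_1$ to the line $x=\pi w+\tau v$ with parameter $\tau$, where $v,w\in\calO_{K'}^n$. Its strict transform is the blow-up of $\bfP^1_{\calO_{K'}}$ at $\pi=\tau=0$. It meets $\Gamma$ in $d+1$ disjoint sections, since $u$ reduces to $1+\tau^d\sum v_i^d$. This is a test curve with reduced closed fiber and $b=d+1$, so $\beta_1\le d+1$. As a conductor drops and $p\nmid d$, Theorem \ref{sharp} gives $\beta_1>d$.

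Finally, a linear curve section of $X_K$ is a complete intersection of $n-1$ quadrics in $\bfP^n_K$. Hence $2g-2=2^{n-1}(n-3)$ and $s=2^{n-1}(d+1)$.
\end{proof}

In the last example, $K$, $X$ and $C$ are fixed, while the degree tends to infinity. The modulus for which injectivity fails depends on $Y$.

\begin{prop}\label{ex2}
Let $p$ be odd. Take $X^\circ=(\bfP^1_{\calO_K})^n$, and let $\Gamma$ be the union of the divisors $x_i=-1,-2,\infty$. For $q=p^m$ with $m\ge1$, let $Y$ be as in Lemma \ref{fermat} with $d=q+1$. Then $\pi_1(Y,E)\to\pi_1(X,D)$ is not injective for some divisor $D$ with rational coefficients.
\end{prop}
\begin{proof}
Put $x_0=\pi$ and $t_0=1$. Define a cover $W$ of $U$ by
\[
w_i^q=1+x_i\quad(0\le i\le n),\qquad z^p=\prod_{i=0}^nu_i,\qquad u_i=\frac{(w_i+1)^2}{4w_i}=1+\frac{(w_i-1)^2}{4w_i}.
\]
It is \'etale because $w_i+1$ divides the unit $2+x_i$. Put $r=e'+me-1/q$. We show that $W$ has conductor $r$ along $C_1$, and conductor less than $r$ along $Y\cap C_1$. The proposition then follows as in the previous proof, taking the latter conductor as the coefficient of $C_1$ in $D$.

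Let $M$ be a tangentially dominant extension, complete with algebraically closed residue field, of either of the two local fields in question. Each $x_i=\pi t_i$ is a uniformizer of $M$. Fix any point $(w_0,\dots,w_n,z)\in W(\overline M)$. Then $\varpi_i=w_i-1$ is a uniformizer of $L_i=M(w_i)$, with Eisenstein polynomial $h(T)=(1+T)^q-1-x_i$.

By Proposition \ref{abelian} (3), $L_i/M$ is a tower of cyclic extensions of degree $p$ with classical ramification breaks $p^le'-1$, for $0\le l<m$. The Kummer character $\chi_i$ of $G_{L_i}$ defined by $u_i^{1/p}$ has break $qe'-2$. By transitivity of Herbrand functions, these breaks become $e'-1+le$ and $e'-1+me-1/q$ in the classical upper numbering of $M$. Thus
\[
c(L_i/M)=e'+(m-1)e<r=c(L_i(u_i^{1/p})/M).
\]
In particular, $G_M^{r+}$ fixes the chosen point. The group $G_M^r$ fixes all $w_i$, and acts on $z$ through $\sum_i\chi_i$.

Proposition \ref{abelian} (3) gives $a_{L_i}(\chi_i)=\pm\frac12(\zeta_p-1)^{-p}\varpi_i^2$, with a sign independent of $i$. Also $-h(0)/(\varpi_ih'(\varpi_i))$ equals $x_i/(q\varpi_i)$ up to a factor in $1+\frakm_{\overline M}$. By Lemma \ref{different},
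\[
a_M\Bigl(\sum_i\chi_i\Bigr)=\pm\frac1{2q(\zeta_p-1)^p}\sum_ix_i\varpi_i\quad\text{in }\frakm_{\overline M}^{1-r}/\frakm_{\overline M}^{(1-r)+}.
\]
Since $\varpi_i^q/x_i$ has residue $1$, the $q$-th power of the unit $x_i\varpi_i/(x_0\varpi_0)$ has residue $t_i^{q+1}$. Hence $G^r_M$ fixes the chosen point if and only if $1+t_1^{q+1}+\dots+t_n^{q+1}=0$ in the residue field of $M$. This condition does not depend on the point. It fails at the generic point of $C_1$ and holds at the generic point of $Y\cap C_1$.
\end{proof}

\end{document}
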